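\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{ques}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}

\title{Isoperimetric inequalities and random walks on the chambers of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk on the chambers of an arrangement of $n$ hyperplanes in $\R^d$ that crosses one wall at a time. Marc recently obtained isoperimetric and mixing bounds for it in dimension three. We treat every dimension, using induction over coordinates. First, we show that the chamber graph of every simple arrangement has edge expansion $\Omega(1/(n\log n))$, so the walk mixes in time polynomial in both $n$ and $d$. The proof turns a cut of the chamber graph into a cut of a monotone subset of the hypercube. Second, for arrangements in general position, we prove that every set $S$ of at most half the chambers has at least $|S|^{1-1/d}/(8d)$ boundary edges, and that the worst-case edge expansion is $\Theta(\sqrt d/n)$ when $n$ is large compared with $d$. The isoperimetric bound for convex sets turns out to be asymptotically valid for all small sets, and to fail for large sets in every dimension $d\ge3$. In fixed dimension the mixing time is always of order $n^2$.
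\end{abstract}

\section{Introduction}
A subset of the hypercube need not inherit the good expansion of the cube. For dense monotone subsets it does, by work of Ding and Mossel~\cite{DM}, Fei and Ferreira Pinto Jr.~\cite{FF}, and Chen and Peres~\cite{CP}. Chang, Sun and Yu~\cite{CSY} showed that the Poincar\'e inequality on such sets has a short proof by induction-by-restrictions, a method also used by Samorodnitsky~\cite{Sam}. One fixes a coordinate, splits the boundary and the variance over the resulting sections, and closes the induction with an inequality in a few real variables. Here we study subsets that are in general neither monotone nor dense, namely the sign vectors of a hyperplane arrangement, and use this method in one step (Lemma~\ref{lem:slice}).

\subsection{Isoperimetry on the chambers of a simple arrangement}
An arrangement of $n$ distinct affine hyperplanes in $\R^d$ divides space into open \emph{chambers}. We denote their number by $N$. In the \emph{chamber graph}, two chambers are adjacent if they share a facet. For a set $S$ of chambers, $\partial S$ is the set of edges with exactly one endpoint in $S$.

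The arrangement is \emph{simple} if every subfamily with a common point has linearly independent normals. It is in \emph{general position} if moreover $n\ge d$ and any $d$ normals are independent. In that case $N=\Phi_d(n):=\sum_{j=0}^d\binom nj$.

Marc~\cite{Marc} studied the edge-isoperimetric problem for arrangements in general position. He showed that convex sets of chambers obey the bound
\begin{equation}\label{eq:convex}
|S|=\Phi_d(k)\quad\Longrightarrow\quad|\partial S|\ge\Phi_{d-1}(k).
\end{equation}
He conjectured that convex sets minimize the edge boundary, and confirmed this for $d=2$. For $d=3$ he proved by a topological argument that $|\partial S|=\Omega(|S|^{2/3})$ for every set containing at most a fixed proportion of the chambers, and deduced a mixing time of $O(n^2\log n)$. His work leaves the following open.

\begin{ques}\label{q}
Let $|S|\le N/2$. Is $|\partial S|\ge c_d|S|^{1-1/d}$ in every dimension? Does \eqref{eq:convex} hold without convexity? How fast does the random walk on the chamber graph mix when $d\ge4$, or when $d$ grows with $n$?
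\end{ques}

We answer all three parts. The first result needs only simplicity and does not depend on $d$.

\begin{theorem}\label{thm:simple}
For every simple arrangement of $n$ hyperplanes and every set $S$ of chambers,
\[
|\partial S|\ge\frac{1}{2n\ln(en)}\cdot\frac{|S|\,(N-|S|)}{N}.
\]
\end{theorem}

\begin{example}[Simplicity cannot be dropped]
In $\R^{k+1}$, with coordinates $t,z_1,\dots,z_k$, take the $2k$ hyperplanes $z_i=0$ and $z_i=t$. There are $2\cdot3^k-2^k$ chambers. Those in which $0<z_i<t$ for some $i$ form a set of size $3^k-2^k$ with only $k2^k$ boundary edges. This is the familiar bottleneck for acyclic orientations of $K_{2,k}$.
\end{example}

Theorem~\ref{thm:simple} comes from a comparison with monotone sets. We identify points of $\{0,1\}^n$ with subsets of $[n]$, and write $e(S)$ for the number of cube edges inside $S$. A set $C\subseteq\{0,1\}^n$ \emph{shatters} $T\subseteq[n]$ if its projection to the coordinates in $T$ is onto. The shattered sets form a down-set $\Delta$, and $C$ is called \emph{ample} (or lopsided~\cite{Law,BCDK}) if $|C|=|\Delta|$. The sign vectors of a simple arrangement form an ample set. For $S\subseteq C$, the boundary $\partial S$ is taken in the subgraph of the cube induced by $C$.

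\begin{theorem}\label{thm:transfer}
Let $C\subseteq\{0,1\}^n$ be ample, let $S\subseteq C$, and put $b=|\partial S|$. There are down-sets $P,Q\subseteq\Delta$ with $|P|=|S|$ and $|Q|=|C\setminus S|$ such that
\[
|P\cap Q|\le b\ln(en),\qquad e(P)+e(Q)\ge e(\Delta)-b.
\]
Moreover, at most $2nb\ln(en)$ cube edges join $P$ to $\Delta\setminus P$.
\end{theorem}

Every expansion bound for monotone sets therefore passes to ample sets, with a loss of $O(n\log n)$. For instance, the Poincar\'e inequality of~\cite{FF,CSY} gives the following.

\begin{corollary}\label{cor:dense}
If $C$ is ample and $|C|=a2^n$, then every $S\subseteq C$ satisfies
\[
|\partial S|\ge\frac{a}{4n\ln(en)}\cdot\frac{|S|\,|C\setminus S|}{|C|}.
\]
\end{corollary}

Replacing one set by a down-set without losing edges is classical. It can be done by shifting~\cite{HLW} or by standard monomials~\cite{ARS}. The new point in Theorem~\ref{thm:transfer} is that $S$ and its complement can be replaced simultaneously by down-sets that barely overlap. The idea of deriving expansion from dimension counts in a graded ring goes back to Kalai's work on polytopes~\cite{Kal}.

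\subsection{Sharp bounds and mixing times in general position}
In general position, a second induction gives bounds of the correct order.

\begin{theorem}\label{thm:gp}
Let $S$ be a non-empty set of chambers of an arrangement in general position.
\begin{enumerate}
\item[(i)] We have
\[
|\partial S|\ge\frac{|S|}{4}\left(|S|^{-1/d}-N^{-1/d}\right)\ge\frac{|S|}{4en}\ln\frac{N}{|S|}.
\]
In particular, $|\partial S|\ge|S|^{1-1/d}/(8d)$ if $|S|\le N/2$.
\item[(ii)] If $d$ is fixed and $|S|=k^d/d!$ with $k\to\infty$ and $k=o(n)$, then
\[
|\partial S|\ge(1-o(1))\frac{k^{d-1}}{(d-1)!}.
\]
\item[(iii)] If $n\ge d^2$ and $|S|\le N/2$, then $|\partial S|\ge\dfrac{\sqrt d}{72n}\,|S|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Fix $d\ge2$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $k\to\infty$ and $k=o(n)$, then some arrangement in general position has a set $S$ with $|S|=(1+o(1))k^d/d!$ and $|\partial S|\le(1+o(1))k^{d-1}/(d-1)!$.
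\item[(ii)] Let $t=2^{1-d}\binom{d-1}{\lfloor d/2\rfloor}$. Let $s=1/2$ for odd $d$ and $s=(1-t)/2$ for even $d$. Some arrangement in general position has a set $S$ with $|S|\le N/2$ such that
\[
|S|=(s+o(1))N,\qquad|\partial S|\le(t+o(1))\frac{n^{d-1}}{(d-1)!}.
\]
\end{enumerate}
\end{theorem}

Thus the constant in Theorem~\ref{thm:gp}(ii) is optimal. Since $s\ge1/4$ and $t=\Theta(d^{-1/2})$, the order $\sqrt d/n$ in Theorem~\ref{thm:gp}(iii) is also optimal.

For the set in Theorem~\ref{thm:sharp}(ii), the bound \eqref{eq:convex} would require $t\ge s^{1-1/d}$. This is false for every $d\ge3$. Indeed $t\le s$ when $d=3$ or $d\ge5$, while for $d=4$ we have $t=3/8<(5/16)^{3/4}$. In $\R^3$, for example, the chambers can be bisected by about $0.25n^2$ edges, whereas \eqref{eq:convex} predicts about $0.315n^2$.

Finally, the \emph{lazy random walk} stays in its chamber with probability $1/2$, and otherwise crosses a uniformly chosen facet. Let $t_{\rm mix}$ be its total variation mixing time to accuracy $1/4$.

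\begin{theorem}[Mixing time]\label{thm:mix}
For a simple arrangement, $t_{\rm mix}=O(d^3n^2\ln^3(en))$. For an arrangement in general position, $t_{\rm mix}=O(d^2n^2)$. The implied constants are absolute. If $d$ is fixed, then $t_{\rm mix}=\Theta(n^2)$ for every arrangement in general position.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:transfer} proves Theorem~\ref{thm:transfer} by induction over the coordinates and deduces Theorem~\ref{thm:simple}. Section~\ref{sec:gp} proves Theorem~\ref{thm:gp}, using induction-by-restrictions for part (iii), and constructs the sets of Theorem~\ref{thm:sharp}. Section~\ref{sec:mix} treats the random walk, and Section~\ref{sec:open} lists open problems.

\section{Proof of Theorems~\ref{thm:simple} and~\ref{thm:transfer}}\label{sec:transfer}
\subsection{Preliminaries}
For $T\subseteq[n]$, let $x_T=\prod_{i\in T}x_i$. A family $B$ of subsets of $[n]$ is a \emph{basis of} $S\subseteq\{0,1\}^n$ if the functions $x_T$, $T\in B$, restrict to a basis of $\R^S$. These families are the bases of a linear matroid. Put
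\[
c_i(B)=|\{T\in B:i\in T\}|,\qquad\|B\|=\sum_{T\in B}|T|=\sum_ic_i(B).
\]
Let $e_i(S)$ count the edges inside $S$ in direction $i$. A down-set $P$ satisfies $e(P)=\|P\|$.

We recall the basic property of standard monomials (see~\cite{ARS}).

\begin{fact}\label{fact:std}
Let $i_1,\dots,i_n$ be an ordering of $[n]$. The basis of $S$ that lexicographically minimizes $(\|B\|,c_{i_1}(B),\dots,c_{i_n}(B))$ is a down-set, and each of its members is shattered by $S$.
\end{fact}
\begin{proof}
Order the sets $T$ lexicographically by $(|T|,\mathbf 1_{i_1\in T},\dots,\mathbf 1_{i_n\in T})$. The minimizing basis is the greedy one: it omits $T$ exactly when $x_T$ agrees on $S$ with a combination of earlier monomials. Multiplying such a relation by $x_j$, with $j\notin T$, shows that $T\cup\{j\}$ is omitted too.

If $T$ is not shattered, then some product $\prod_{i\in T}y_i$ with $y_i\in\{x_i,1-x_i\}$ vanishes on $S$. This expresses $x_T$ through monomials of lower degree, so $T$ is omitted.
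\end{proof}

The next lemma is the one-coordinate estimate that drives the induction.

\begin{lemma}\label{lem:restrict}
Every basis $B$ of $S$ satisfies $c_i(B)\ge e_i(S)$ for all $i$.
\end{lemma}
\begin{proof}
Let $S_0,S_1\subseteq\{0,1\}^{n-1}$ be the restrictions of $S$ to $x_i=0$ and $x_i=1$. Then $e_i(S)=|S_0\cap S_1|$ and $|S|=|S_0\cup S_1|+e_i(S)$. The members of $B$ that avoid $i$ give independent functions on $S_0\cup S_1$. Hence $|S|-c_i(B)\le|S_0\cup S_1|$.
\end{proof}

In particular, for every $S\subseteq C$ there is a down-set $P\subseteq\Delta$ with
\begin{equation}\label{eq:compress}
|P|=|S|\qquad\text{and}\qquad e(P)\ge e(S).
\end{equation}

\begin{lemma}\label{lem:ample}
If $C$ is ample, then $\Delta$ is a basis of $C$ and $e(C)=\|\Delta\|$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:std}, $C$ has a basis inside $\Delta$, and this basis has size $|C|=|\Delta|$. Similarly, the projection $C_0\cup C_1$ along coordinate $i$ has a basis made of members of $\Delta$ that avoid $i$. So $|C|-e_i(C)\le|\Delta|-c_i(\Delta)$. Together with Lemma~\ref{lem:restrict}, this gives $e_i(C)=c_i(\Delta)$.
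\end{proof}

Now encode each chamber of an arrangement by its sign vector in $\{0,1\}^n$. The chamber graph becomes the subgraph induced by the set $C$ of these vectors. Suppose the arrangement is simple. By Zaslavsky's theorem~\cite{Zas}, the number of chambers of a subarrangement $T$ equals the number of subsets of $T$ with independent normals. Hence $T$ is shattered exactly when its normals are independent, and $|C|=|\Delta|$. So $C$ is ample, and $\Delta$ is the family of independent sets of a matroid of rank at most $d$.

\subsection{Induction part}
We show that a basis for which Lemma~\ref{lem:restrict} is nearly tight lies close to a down-set.

\begin{lemma}\label{lem:round}
Let $B$ be a basis of $S$ and put $\beta=\|B\|-e(S)$. Then $S$ has a basis $P$ that is a down-set of sets shattered by $S$ and satisfies $|P\setminus B|\le\beta\ln(en)$.
\end{lemma}
\begin{proof}
We use the following standard property of matroids with lexicographically ordered weights. A basis whose weight is not minimal can be improved by exchanging one element.

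Let $\beta_0$ be the minimum of $\|B'\|-e(S)$ over all bases $B'$ of $S$. We prove by induction on $m=0,\dots,n$ that there are distinct coordinates $i_1,\dots,i_m$ and a basis $B_m$ that lexicographically minimizes $(\|\cdot\|,c_{i_1},\dots,c_{i_m})$ and satisfies
\begin{equation}\label{eq:ind}
|B_m\setminus B|\le\beta-\beta_0+\beta_0\sum_{r=0}^{m-1}\frac1{n-r}.
\end{equation}
For $m=0$, each improving exchange lowers $\|\cdot\|$ by at least one. So $\beta-\beta_0$ exchanges suffice.

Suppose $B_m$ is given and $m<n$. By Lemma~\ref{lem:restrict}, the numbers $c_i(B_m)-e_i(S)$ are nonnegative, and their sum is $\beta_0$. Hence some unused coordinate $i=i_{m+1}$ satisfies
\[
c_i(B_m)-e_i(S)\le\frac{\beta_0}{n-m}.
\]
Perform improving exchanges for the weight $(\|\cdot\|,c_{i_1},\dots,c_{i_m},c_i)$ for as long as possible. All entries but the last are already minimal, so each exchange lowers $c_i$ by one. Since $c_i$ never drops below $e_i(S)$, there are at most $\beta_0/(n-m)$ exchanges. This proves \eqref{eq:ind} for $m+1$.

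Take $P=B_n$ and apply Fact~\ref{fact:std}. The right side of \eqref{eq:ind} is at most $\beta\ln(en)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume $\varnothing\ne S\ne C$. By Lemma~\ref{lem:ample}, the matrix $(x_T(v))_{v\in C,\,T\in\Delta}$ is invertible. Laplace expansion along the rows in $S$ gives a partition $\Delta=B\sqcup B'$ in which $B$ is a basis of $S$ and $B'$ is a basis of $C\setminus S$. By Lemma~\ref{lem:ample} again,
\[
\bigl(\|B\|-e(S)\bigr)+\bigl(\|B'\|-e(C\setminus S)\bigr)=e(C)-e(S)-e(C\setminus S)=b.
\]
Apply Lemma~\ref{lem:round} to $B$ and to $B'$, obtaining down-sets $P,Q\subseteq\Delta$. As $B$ and $B'$ are disjoint,
\[
|P\cap Q|\le|P\setminus B|+|Q\setminus B'|\le b\ln(en).
\]
Lemma~\ref{lem:restrict} gives $e(P)+e(Q)\ge e(S)+e(C\setminus S)=e(\Delta)-b$.

Put $X=P\cap Q$ and $Y=\Delta\setminus(P\cup Q)$. Since $|P|+|Q|=|\Delta|$, we have $|X|=|Y|$. An edge from $P$ to $\Delta\setminus P$ has its lower endpoint in $P$. If its upper endpoint lies in $Q$, then the lower endpoint lies in $X$. Otherwise the upper endpoint lies in $Y$. So there are at most $n(|X|+|Y|)\le2nb\ln(en)$ such edges.
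\end{proof}

\subsection{Poincar\'e inequality part}
It remains to bound cuts of $\Delta$. Rapid mixing on matroids is due to Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV}. We claim no novelty for the form needed here, which has a short proof by the Bochner-type computation of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}.

\begin{lemma}\label{lem:matroid}
Let $\Delta$ be the family of independent sets of a matroid. For every $P\subseteq\Delta$, at least $|P|\,|\Delta\setminus P|/|\Delta|$ edges join $P$ to $\Delta\setminus P$.
\end{lemma}
\begin{proof}
Let $Lf(T)=\sum_{T'\sim T}(f(T)-f(T'))$ be the Laplacian of the graph induced by $\Delta$, and put $\mathcal E(f)=\langle f,Lf\rangle$. Expand $\|Lf\|^2$ as a sum over ordered pairs of edges at a common vertex.

The pairs of equal edges contribute $2\mathcal E(f)$. The pairs that span a square of $\Delta$, with corner values $f_{00},f_{01},f_{10},f_{11}$, contribute $2(f_{00}-f_{01}-f_{10}+f_{11})^2\ge0$ for each square.

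Every remaining pair consists of upward edges from some $T$ to $T\cup\{i\}$ and $T\cup\{j\}$, where $i$ and $j$ are parallel in the contraction by $T$. Write $g_i=f(T)-f(T\cup\{i\})$. Within one parallel class, $\sum_{i\ne j}g_ig_j\ge-\sum_ig_i^2$. Each edge is upward at exactly one vertex, so these pairs contribute at least $-\mathcal E(f)$ in total.

Thus $\|Lf\|^2\ge\langle f,Lf\rangle$, and every nonzero eigenvalue of $L$ is at least $1$. The graph is connected, so $\mathcal E(f)\ge|\Delta|\,\Var[f]$. Take $f=\mathbf 1_P$.
\end{proof}

Theorem~\ref{thm:simple} follows from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:matroid}.

For Corollary~\ref{cor:dense} we use \cite[Theorem 2]{CSY}. It states that every function $f$ on a monotone set $\Delta$ of density $a$ satisfies
\[
\Var[f]\le\frac{2}{1-\sqrt{1-a}}\cdot\frac{\mathcal E(f)}{2|\Delta|}.
\]
Since $1-\sqrt{1-a}\ge a/2$, Lemma~\ref{lem:matroid} holds for such $\Delta$ with an extra factor $a/2$. Theorem~\ref{thm:transfer} then gives the corollary.

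\section{Proof of Theorems~\ref{thm:gp} and~\ref{thm:sharp}}\label{sec:gp}
In general position, $\Delta=\{T\subseteq[n]:|T|\le d\}$. By \emph{level} $j$ we mean the family of all $j$-subsets of $[n]$.

\subsection{Preliminaries}
For $\theta\in[0,1]$, define
\[
Z(\theta)=\sum_{j=0}^d\binom nj\theta^j,\qquad\rho(\theta)=\frac{\theta Z'(\theta)}{Z(\theta)},\qquad\rho=\rho(1).
\]
Thus $\rho(\theta)$ is the mean of the distribution $\pi_j=\binom nj\theta^j/Z(\theta)$ on $\{0,\dots,d\}$, and it increases with $\theta$. Also $Z(1)=N$ and $e(C)=\rho N$.

The following lemma refines the bound $e(S)\le\rho|S|$ of Rubinstein, Bartlett and Rubinstein~\cite{RBR}.

\begin{lemma}\label{lem:density}
Let $S$ be a non-empty subset of $C$, or a non-empty down-set in $\Delta$. If $Z(\theta)=|S|$, then $e(S)\le\rho(\theta)|S|$.
\end{lemma}
\begin{proof}
By \eqref{eq:compress}, we may assume that $S$ is a down-set. Let $a_j$ be its density in level $j$. The Bollob\'as--Thomason inequality~\cite{BT} says that $a_j^{1/j}$ is nonincreasing for $j\ge1$. So $a_j-\theta^j$ changes sign at most once, from positive to negative. Since $\sum_{j\le d}\binom nj(a_j-\theta^j)=0$, it follows that $\sum_{j\le d}j\binom nj(a_j-\theta^j)\le0$.
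\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}(i) and (ii)]
Let $Z(\theta)=|S|$. Applying Lemma~\ref{lem:density} to $S$ and to its complement gives
\begin{equation}\label{eq:gap}
|\partial S|=\rho N-e(S)-e(C\setminus S)\ge|S|\bigl(\rho-\rho(\theta)\bigr).
\end{equation}

We now let $\theta$ vary and regard $\rho(\theta)$ as a function of $z=Z(\theta)$. Its derivative is $v/(z\rho(\theta))$, where $v$ is the variance of $\pi$. Let $F$ be the distribution function of $\pi$. For $1\le j\le d$,
\[
\frac{F(j-1)}{F(j)}\ge\frac{\pi_{j-1}}{\pi_{j-1}+\pi_j}=\frac{j}{j+(n-j+1)\theta}\ge\frac j{d+n\theta}.
\]
Both $j$ and $F(j)$ increase with $j$, and $\sum_j\pi_jF(j)\ge1/2$. Chebyshev's sum inequality therefore gives
\[
v=\sum_{i<j}\pi_i\pi_j(j-i)^2\ge\sum_j\pi_jF(j-1)\ge\frac{\sum_j\pi_j\,jF(j)}{d+n\theta}\ge\frac{\rho(\theta)}{2(d+n\theta)}.
\]
As $z\ge\max\{1,(n\theta/d)^d\}$, we have $d+n\theta\le2dz^{1/d}$. So the derivative is at least $z^{-1-1/d}/(4d)$.

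Integrating from $|S|$ to $N$ and using \eqref{eq:gap} proves the first inequality of (i). The second follows from $u^{1/d}-1\ge(\ln u)/d$ with $u=N/|S|$, together with $N^{1/d}\le en/d$. The last assertion follows from $1-2^{-1/d}\ge1/(2d)$.

In the setting of (ii), the equation $Z(\theta)=k^d/d!$ gives $n\theta=(1+o(1))k$. Hence $d-\rho(\theta)=(1+o(1))d/k$, while $d-\rho=O(1/n)$. Substitute these into \eqref{eq:gap}.
\end{proof}

\subsection{Induction part}
To gain the factor $\sqrt d$, we need a variance inequality on one level that tolerates exceptional sets. It is related to the vertex-isoperimetric inequality of Christofides, Ellis and Keevash~\cite{CEK}. The proof follows the scheme of~\cite{CSY}.

\begin{lemma}\label{lem:slice}
Let $n\ge2d\ge2$. Let $\mathcal A$ and $\mathcal Y$ be subsets of level $d$ with densities $\alpha$ and $y$, and let $\mathcal X$ be a subset of level $d-1$ with density $\sigma$. Suppose that, for every $(d-1)$-set $T$ and all $i,j\notin T$,
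\begin{equation}\label{eq:hyp}
T\cup\{i\}\in\mathcal A,\ \ T\cup\{j\}\notin\mathcal A\quad\Longrightarrow\quad T\in\mathcal X\ \text{ or }\ T\cup\{j\}\in\mathcal Y.
\end{equation}
Then $\alpha(1-\alpha)\le2\sqrt d\,\sigma+2dy$.
\end{lemma}
\begin{proof}
Let $d=1$. Then $\sigma=1$, or $\mathcal A$ is empty, or $\mathcal Y$ contains the complement of $\mathcal A$. The claim holds in each case.

Let $d\ge2$. For $i\in[n]$, restrict each of the three families to the sets that contain $i$, and delete $i$. The resulting families live on $n-1$ points and satisfy \eqref{eq:hyp} with $d-1$ in place of $d$. Call their densities $\alpha_i,y_i,\sigma_i$. For uniformly random $i$, these have means $\alpha,y,\sigma$. The variance decomposition and the induction hypothesis give
\begin{equation}\label{eq:split}
\alpha(1-\alpha)=\E[\alpha_i(1-\alpha_i)]+\Var[\alpha_i]\le2\sqrt{d-1}\,\sigma+2(d-1)y+\Var[\alpha_i].
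\end{equation}

In the difference $\alpha_i-\alpha_j$, the members of $\mathcal A$ that contain both $i$ and $j$ cancel. Comparing $T\cup\{i\}$ with $T\cup\{j\}$ by means of \eqref{eq:hyp}, we get
\[
\alpha_i-\alpha_j\le\frac{|\mathcal X|}{\binom{n-1}{d-1}}+y_j=\frac{n\sigma}{n-d+1}+y_j\le2\sigma+y_j.
\]
For independent uniform $i$ and $j$, it follows that
\[
\Var[\alpha_i]=\E\bigl[(\alpha_i-\alpha_j)_+^2\bigr]\le8\sigma^2+2y.
\]

If $\sigma\ge1/(8\sqrt d)$, the lemma holds because $\alpha(1-\alpha)\le1/4$. Otherwise
\[
8\sigma^2\le\frac{\sigma}{\sqrt d}\le2\bigl(\sqrt d-\sqrt{d-1}\bigr)\sigma,
\]
and \eqref{eq:split} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}(iii)]
For $d\le3$, the claim follows from part (i). So let $d\ge4$, whence $n\ge16$. We may also assume that $b=|\partial S|\le|S|/18$.

Take $P,Q$ from Theorem~\ref{thm:transfer}, and put $X=P\cap Q$ and $Y=\Delta\setminus(P\cup Q)$. Then $|X|=|Y|\le b\ln(en)$. Let $\mathcal A$ and $\mathcal Y$ be the parts of $P$ and $Y$ in level $d$, and let $\mathcal X$ be the part of $X$ in level $d-1$. Since $P$ and $Q$ are down-sets, \eqref{eq:hyp} holds.

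Put $q=d/(n-d+1)$, so that $q\le\min\{4/13,\,2/\sqrt n\}$. For $j\le d$, level $j-1$ has at most $q$ times as many sets as level $j$. We use the standard fact that the level densities of a down-set are nonincreasing.

\smallskip
\noindent\textbf{The size of $\mathcal X$.}
The level densities of $Y$ are nondecreasing on levels $0,\dots,d$. So $Y$ has at most $q^r|Y|$ members in level $d-r$. Theorem~\ref{thm:transfer} gives $\|X\|\ge\|Y\|-b$. Hence
\[
|\mathcal X|\le\sum_{T\in X}(d-|T|)\le b+\sum_{T\in Y}(d-|T|)\le b+\frac{q|Y|}{(1-q)^2}\le b+\frac{6b\ln(en)}{\sqrt n}\le7b.
\]

\noindent\textbf{The size of $\mathcal A$.}
Lemma~\ref{lem:density} gives $e(Q)\le\rho|Q|$, so $e(P)\ge\rho|P|-b$. Comparison with a geometric distribution gives $d-\rho\le q/(1-q)\le4/9$. Therefore
\[
|\mathcal A|\ge|P|-\sum_{T\in P}(d-|T|)\ge|S|-(d-\rho)|S|-b\ge\frac{|S|}2.
\]
Also $\alpha\le|P|/N\le1/2$, because level $d$ is the level of $\Delta$ in which $P$ is least dense.

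\smallskip
Multiply the conclusion of Lemma~\ref{lem:slice} by $\binom nd$. This yields
\[
\frac{|S|}4\le2\sqrt d\cdot\frac nd\cdot7b+2d\,b\ln(en)\le\frac{18nb}{\sqrt d}.
\]
The last step uses $d^{3/2}\le n^{3/4}$ and $\ln(en)\le2n^{1/4}$.
\end{proof}

\subsection{Sharpness: proof of Theorem~\ref{thm:sharp}}
We place the hyperplanes in two bundles around two skew flats, and cut along a saddle between the flats.

Fix $1\le j\le d$, and write points as $(x,y,z)\in\R\times\R^{j-1}\times\R^{d-j}$. For $\lambda\in\{0,\pm y_1,\dots,\pm y_{j-1}\}$ and $\mu\in\{0,\pm z_1,\dots,\pm z_{d-j}\}$, let $\psi_{\lambda\mu}=x-\frac12+\lambda-\mu$. Their zero sets are the \emph{special} hyperplanes. There are $K\le d^2$ of them. Put
\[
\varphi=\min_\mu\max_\lambda\psi_{\lambda\mu}=x-\tfrac12+\|y\|_\infty-\|z\|_\infty.
\]
Let $a+a'=n-K$. Add $a$ \emph{red} hyperplanes $x=\langle u,y\rangle$ and $a'$ \emph{blue} hyperplanes $x-1=\langle v,z\rangle$, with generic vectors $u$ and $v$.

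After multiplying all these vectors by a large constant, any $j-1$ red and $d-j$ blue hyperplanes meet in a line $y=x\xi$, $z=(x-1)\zeta$ with $\|\xi\|_\infty,\|\zeta\|_\infty\le1/4$. Along this line every $\psi_{\lambda\mu}$ has derivative at least $1/2$ in $x$. Any $j$ red hyperplanes meet in the flat $\{x=0,\,y=0\}$, where $\varphi=-\frac12-\|z\|_\infty$. Any $d-j+1$ blue hyperplanes meet in the flat $\{x=1,\,z=0\}$, where $\varphi=\frac12+\|y\|_\infty$.

Perturb all $n$ affine functions slightly so that the arrangement is in general position, and define $\varphi$ by the same min--max formula. If the perturbation is small enough, then:
\begin{enumerate}
\item[(a)] $\varphi<0$ on the intersection of any $j$ red hyperplanes;
\item[(b)] $\varphi>0$ on the intersection of any $d-j+1$ blue hyperplanes;
\item[(c)] $\varphi$ is strictly monotone on the line formed by any $j-1$ red and $d-j$ blue hyperplanes.
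\end{enumerate}
Property (c) is an open condition. For (a), the perturbed flat satisfies $|x|+\|y\|_\infty\le\eta(1+\|z\|_\infty)$, and on it $\varphi$ changes by at most $\eta(1+\|z\|_\infty)$, where $\eta$ tends to zero with the perturbation. The argument for (b) is symmetric.

The sign of $\varphi$ is constant on each chamber. Let $S$ be the set of chambers on which it is negative. Fix a generic linear height function. Every vertex of the arrangement is the lowest point of exactly one chamber, and the remaining $\Phi_{d-1}(n)$ chambers are unbounded below. Only $O(n^{d-1})$ vertices lie on special hyperplanes. So (a) and (b) give
\begin{equation}\label{eq:size}
|S|=\sum_{i=j}^d\binom ai\binom{a'}{d-i}+O(n^{d-1}).
\end{equation}

Each edge of $\partial S$ corresponds to a cell of the arrangement induced in a special hyperplane, and $\varphi$ vanishes on the closure of this cell. Apply the lowest-point correspondence inside each special hyperplane. Apart from $O(n^{d-2})$ cells, the lowest point exists and lies on exactly one special hyperplane. It is then a zero of $\varphi$ on a line formed by $d-1$ coloured hyperplanes. By (a) and (b), exactly $j-1$ of these are red. By (c), each such line contains at most one zero. Hence
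\begin{equation}\label{eq:bdry}
|\partial S|\le\binom a{j-1}\binom{a'}{d-j}+O(n^{d-2}).
\end{equation}

For part (i), take $j=d$ and $a=\lfloor k\rfloor$. By (b), no blue hyperplane meets $\{\varphi\le0\}$. Deleting the blue hyperplanes thus changes neither $|S|$ nor $|\partial S|$, so the error terms in \eqref{eq:size} and \eqref{eq:bdry} hold with $k$ in place of $n$.

For part (ii), take $j=\lfloor d/2\rfloor+1$ and $a,a'=n/2+O(1)$. Replace $S$ by its complement if the complement is smaller. \qed

\section{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}
Let $\vol(S)=2e(S)+|\partial S|$. The stationary law is $\pi(S)=\vol(S)/(2e(C))$, and the conductance of $S$ is $\phi_S=|\partial S|/(2\vol(S))$. Below, $c>0$ denotes absolute constants.

\smallskip
\noindent\textbf{Simple arrangements.}
By \eqref{eq:compress}, $e(S)\le d|S|$ for all $S$. Applying Theorem~\ref{thm:simple} to the side of a cut with fewer chambers shows that the conductance of the walk is at least $c/(dn\ln(en))$. By Cheeger's inequality, the relaxation time is $t_{\rm rel}=O(d^2n^2\ln^2(en))$. Also $1/\pi_{\min}\le2dN\le2d(n+1)^d$. The bound $t_{\rm mix}=O(t_{\rm rel}\ln(4/\pi_{\min}))$ \cite[Theorem 12.4]{LP} gives the first claim.

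\smallskip
\noindent\textbf{General position: upper bound.}
Lemma~\ref{lem:density}, applied to $S$ and to its complement, gives $\rho|S|-|\partial S|\le e(S)\le\rho|S|$. In particular,
\begin{equation}\label{eq:pi}
\pi(S)\ge\frac{|S|}{2N}\qquad\text{for all }S.
\end{equation}
Let $0<\pi(S)\le1/2$. We claim that
\begin{equation}\label{eq:profile}
\phi_S\ge\frac{c}{dn}\ln\frac1{\pi(S)}.
\end{equation}
If $|\partial S|\ge\rho|S|/2$, then $\phi_S\ge1/10$, and \eqref{eq:profile} holds because $1/\pi(S)\le n2^n$. Otherwise $\frac32\rho|S|\le\vol(S)\le\frac52\rho|S|$. Then $|S|/N\le\frac43\pi(S)$, so $\ln(N/|S|)\ge\frac12\ln(1/\pi(S))$. Now \eqref{eq:profile} follows from Theorem~\ref{thm:gp}(i) and $\rho\le d$.

Let $\phi(u)=\min\{\phi_S:0<\pi(S)\le\min(u,1/2)\}$. Morris and Peres~\cite[Theorem 1]{MP} proved that a lazy chain satisfies
\[
t_{\rm mix}\le1+\int_{4\pi_{\min}}^{16}\frac{4\,du}{u\,\phi(u)^2}.
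\]
Since $\int_0^{1/2}du/(u\ln^2u)$ is finite, \eqref{eq:profile} gives $t_{\rm mix}=O(d^2n^2)$.

\smallskip
\noindent\textbf{General position: lower bound.}
Fix $d$ and let $n$ be large. The \emph{distance} between two chambers is the number of hyperplanes that separate them.

First, some ball of radius $n/16$ is large. Sample $k$ hyperplanes independently and uniformly. They form at most $\Phi_d(k)$ cells, so two independent uniform chambers lie in the same cell with probability at least $1/\Phi_d(k)$. Two chambers at distance more than $n/16$ do so with probability at most $(15/16)^k$. Choose $k=k(d)$ such that $c_d:=1/\Phi_d(k)-(15/16)^k>0$. Then some chamber $w$ has at least $c_dN$ chambers within distance $n/16$.

Second, the ball of radius $n/8$ around $w$ is not too large. For a vertex $v$, let $r(v)$ count the hyperplanes that strictly separate $v$ from an interior point of $w$. If $v_1,v_2,\dots$ are the consecutive vertices on a line of the arrangement, then $r(v_i)+r(v_j)\ge|i-j|-1$. So each line has at most $n/4+2$ vertices with $r(v)\le n/8$. There are $\binom n{d-1}$ lines, and each vertex lies on $d$ of them. A chamber within distance $n/8$ of $w$ is either unbounded below or has such a vertex as its lowest point. Hence there are at most $(1/4+o(1))N$ such chambers.

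Let $f$ be the distance from $w$. By \eqref{eq:pi} and these two estimates,
\[
\Var_\pi[f]\ge\frac{c_d}{2}\cdot\frac14\cdot\Bigl(\frac n{16}\Bigr)^2.
\]
The function $f$ changes by at most one in each step, so its Dirichlet form is at most one. Therefore $t_{\rm rel}=\Omega_d(n^2)$. Finally, $t_{\rm mix}\ge(t_{\rm rel}-1)\ln2$ by \cite[Theorem 12.5]{LP}. \qed

\section{Conclusion and open problems}\label{sec:open}
Theorems~\ref{thm:simple}--\ref{thm:mix} answer Question~\ref{q}, but they do not determine the exact isoperimetric profile. For fixed $d\ge3$ and sets of density $s$, formulas \eqref{eq:size} and \eqref{eq:bdry} give one candidate for each $j\in\{1,\dots,d\}$. We do not know whether the best of these is asymptotically optimal, even for $d=3$.

Two other gaps remain. For $n<d^2$, our lower bound on the edge expansion in general position is only of order $1/n$, and it is natural to ask whether $\sqrt d/n$ persists up to $d=n/2$. The logarithm in Theorems~\ref{thm:simple} and~\ref{thm:transfer} comes from the harmonic sum in \eqref{eq:ind}, and we do not know whether it is needed.

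\end{document}
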